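\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\pt}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cD}{{\mathcal D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[On the Zakharov--Rubenchik system]{The Davey--Stewartson limit for
the Zakharov--Rubenchik/Benney--Roskes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Zakharov--Rubenchik (Benney--Roskes) system as the speed of
sound tends to infinity. For localized data of any size, with an elliptic or
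non-elliptic Schr\"odinger operator, we show that the solution exists on a
uniform time interval and converges to a solution of the Davey--Stewartson
system. In the water wave scaling this gives existence on the time scale
$1/\varepsilon$. For gravity waves the result holds with the weight
$\jb{x}^{\sigma}$ if $\sigma>1/2$, and fails if $\sigma<1/2$.
\end{abstract}

\section{\bf Introduction}

The subject of this paper is the Zakharov--Rubenchik system
\begin{equation}\label{ZR}
\left\{\begin{aligned}
&i\pt_tE-q(D)E=\big(a|E|^2+\kappa(n+b\cdot\nabla\phi)\big)E,\\
&\la^{-1}\pt_tn+\beta\cdot\nabla n+\Delta\phi+b\cdot\nabla|E|^2=0,\\
&\la^{-1}\pt_t\phi+\beta\cdot\nabla\phi+n+|E|^2=0,\\
&(E,n,\phi)(0)=(E_0,n_0,\phi_0),
\end{aligned}\right.\qquad x\in\R^d,\quad d\ge2.
\end{equation}
Here $E$ is complex valued, $n$ and $\phi$ are real valued, $D=-i\nabla$, and
$q(\xi)=\sum_jq_j\xi_j^2$ with real $q_j\ne0$ of arbitrary signs. The
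constants $a,\kappa\in\R$ and $b,\beta\in\R^d$ are fixed, $|\beta|\neq1$, and
$\la\ge2$ is the speed of sound.

The system was derived by Zakharov--Rubenchik \cite{ZR} as a general model for
a wave packet coupled to acoustic waves, and by Benney--Roskes \cite{BR} for
water waves. It is often written as
\begin{equation}\label{BR}
\left\{\begin{aligned}
&\psi_t-\sigma_3\psi_{x_1}-i\varepsilon(\delta_1\pt_{x_1}^2+\sigma_1\Delta_\perp)\psi
+i\varepsilon\big(\sigma_2|\psi|^2+W_0(\rho+D_0\varphi_{x_1})\big)\psi=0,\\
&\rho_t+\Delta\varphi+D_0(|\psi|^2)_{x_1}=0,\qquad
\varphi_t+M_0^{-2}\rho+|\psi|^2=0,
\end{aligned}\right.
\end{equation}
where $\varepsilon$ is the wave steepness. In the variables $\varepsilon t$,
$x_1+\sigma_3t$, $n=\rho/M_0^2$, $\phi=\varphi/M_0$, this is \eqref{ZR} with
$\la=(\varepsilon M_0)^{-1}$ and $\beta=\sigma_3M_0e_1$. Gravity waves of
finite depth have $d=2$, $|\beta|<1$, $\kappa>0$ and $q_1<0<q_2$; see
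\cite[Chapter 8]{La}.

We first recall what is known. Ponce--Saut \cite{PS} proved local
well-posedness for $d=2,3$ by means of the local smoothing effect.
Luong--Mauser--Saut \cite{LMS}, following work of Obrecht, treated definite $q$ by
symmetrization, and Luong \cite{Lu} obtained local solutions with $E\in H^1$.
To justify \eqref{BR} as a water wave model one needs solutions on times of
order $1/\varepsilon$, that is, a lifespan for \eqref{ZR} independent of $\la$.
The methods of \cite{PS,LMS} give only times of order one for \eqref{BR}, even
when $q$ is definite, and the problem is stated as open in \cite{LMS,Lu}. In
one dimension the limit $\la\to\infty$ was justified by Oliveira \cite{O} for
prepared data.

Much more is known for the Zakharov system, which is the case $q=|\xi|^2$,
$\kappa=1$, $a=0$, $b=\beta=0$. Its subsonic limit was established by
Schochet--Weinstein \cite{SW}. Rates of convergence were obtained by
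Added--Added \cite{AA}, Ozawa--Tsutsumi \cite{OT} and Kenig--Ponce--Vega
\cite{KPV2}. Masmoudi--Nakanishi \cite{MN} proved convergence in the energy
space, and Jia--Shen--Wu \cite{JSW} recently obtained the optimal rates in
$\R^3$ without weights. Fang--Lin--Segata \cite{FLS} treated the quantum
Zakharov system. For large data, the uniform bounds in these works come from a
positive energy, which \eqref{ZR} lacks when $q$ is indefinite.

To describe the limit, put
\[
\om(\xi)=|\xi|+\beta\cdot\xi,\qquad h(\xi)=1+\frac{b\cdot\xi}{|\xi|},\qquad
B(\xi)=\frac\kappa2|\xi|h(\xi)^2,
\]
and $N=n+i|D|\phi$, $U=\frac\kappa2h(D)N$. Then \eqref{ZR} becomes
\begin{equation}\label{EN}
i\pt_tE-q(D)E=(a|E|^2+2\re U)E,\qquad
i\pt_tN-\la\om(D)N=\la|D|h(D)|E|^2,
\end{equation}
and $i\pt_tU-\la\om(D)U=\la B(D)|E|^2$. Letting $\la\to\infty$ formally, we get
the Davey--Stewartson system
\begin{equation}\label{DS}
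i\pt_tv-q(D)v=(a|v|^2+2\re U_\infty)v,\qquad v(0)=E_0,
\end{equation}
with $\om(D)U_\infty=-B(D)|v|^2$. In terms of $\phi$, the mean flow equation
reads $(\Delta-(\beta\cdot\nabla)^2)\phi=(\beta-b)\cdot\nabla|v|^2$. If
$|\beta|<1$ it is elliptic, and we set
\[
J=|D|h(D)\om(D)^{-1},\qquad N_\infty=-J|v|^2,\qquad
U_\infty=\tfrac\kappa2h(D)N_\infty.
\]
If $|\beta|>1$ it is hyperbolic, and we take the outgoing solution
\begin{equation}\label{out}
U_\infty=-i\int_0^\infty e^{-ir\om(D)}B(D)|v|^2\,dr .
\end{equation}
We shall assume that
\begin{equation}\label{H}
q(\xi)\neq0\quad\text{whenever}\quad |\xi|=|\beta\cdot\xi|\ne0.
\end{equation}
This is automatic if $|\beta|<1$ or if $q$ is definite.

Let $H^{m,\sigma}$ be the space with norm
$\sum_{|\al|\le m}\|\jb x^\sigma\pt^\al f\|_{L^2}$. Let
$\delta_\sigma(\la)$ be $\la^{-\sigma}$ for $\sigma<1$, $\la^{-1}\log\la$ for
$\sigma=1$, and $\la^{-1}$ for $\sigma>1$. The relevant solutions of \eqref{DS}
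satisfy
\begin{equation}\label{A}
\pt_t^jv\in L^\infty([0,T];H^{s+2d+4-2j,\sigma}),\qquad j=0,1,2.
\end{equation}
We prove three theorems. None of them assumes small or prepared data.

\begin{thm}[Case $|\beta|<1$]\label{T1}
Let $1/2<\sigma\le2$, let $s\ge d+8$ be an integer, and let $m=s+2d+6$. Let
$E_0,n_0,\nabla\phi_0\in H^{m,\sigma}$, and let $v\in C([0,T^*);H^m)$ be the
maximal solution of \eqref{DS}. For every $T<T^*$ there are $\la_0$ and $C$ such
that for $\la\ge\la_0$ the system \eqref{EN} has a unique solution
$(E,N)\in C([0,T];H^{s+1/2}\times H^s)$, and
\begin{gather}
\sup_{0\le t\le T}\|E(t)-v(t)\|_{H^s}\le C\delta_\sigma(\la),\label{c1}\\
\sup_{0\le t\le T}\big\|N(t)-N_\infty(t)-e^{-i\la t\om(D)}(N_0-N_\infty(0))
\big\|_{H^{s-2}}\le C\delta_\sigma(\la).\label{c2}
\end{gather}
The constants depend on the data only through bounds for their $H^{m,\sigma}$
norms and for $\sup_{[0,T]}\|v\|_{H^m}$.
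\end{thm}

\begin{thm}[Case $|\beta|>1$]\label{T2}
Assume \eqref{H}. Let $\sigma=3$, let $s\ge d+8$ be an integer, and let $m$ be
sufficiently large in terms of $s$ and $d$. Let
$E_0,n_0,\nabla\phi_0\in H^{m,3}$.

\noindent{\rm(i)} For some $T>0$, \eqref{DS}--\eqref{out} has a solution
satisfying \eqref{A}.

\noindent{\rm(ii)} Let $v$ be any such solution on any bounded interval $[0,T]$.
For large $\la$, \eqref{EN} has a unique solution in
$C([0,T];H^{s+1/2}\times H^s)$, and $\sup_{[0,T]}\|E-v\|_{H^s}\le C\la^{-1}$.
\end{thm}

\begin{thm}[Case $\sigma<1/2$]\label{T3}
Assume that $|\beta|<1$, $\beta\in\R e_1$ and $\kappa q_1<0$. Let
$0\le\sigma<1/2$, and let $j\ge0$ and $s\ge4(j+d+6)$ be integers.

\noindent{\rm(i)} There are data $(E_0^\la,n_0^\la,\nabla\phi_0^\la)\to0$ in
$H^{s+j,\sigma}$ and times $t_\la\to0$ with the following property. For every
$K$ and all large $\la$, there is no solution
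$(E,N)\in L^\infty(0,t_\la;H^s\times H^{s-1})$ of \eqref{EN} with these data
such that $\|E\|_{L^\infty H^s}\le K$.

\noindent{\rm(ii)} For $(E_0,N_0)$ in a dense $G_\delta$ subset of
$H^{s+j}\times H^{s+j}$, there are no $T,K>0$ such that for all large $\la$ a
solution of this class exists on $[0,T]$ with $\|E\|_{L^\infty H^s}\le K$.
\end{thm}

\begin{rem}
Theorems \ref{T1} and \ref{T2} give solutions of \eqref{BR} on
$[0,T/\varepsilon]$. The free wave in \eqref{c2} is the initial layer. Theorem
\ref{T3} applies to gravity waves. Taking $j=2d+6$, it shows that the condition
$\sigma>1/2$ in Theorem \ref{T1} cannot be lowered, and that the unweighted
results for the Zakharov system have no analogue here. We do not treat
$\sigma=1/2$, $|\beta|=1$, or the case in which \eqref{H} fails. For earlier
existence results for \eqref{DS} with hyperbolic mean flow, see \cite{LP,Ha}.
\end{rem}

The starting point of the proofs is the key observation of Fang--Lin--Segata
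\cite{FLS}, which builds on \cite{OT} and Ukai \cite{U}. The acoustic phase has
no stationary point in the region where the Schr\"odinger component lives, so
the two interact only for a time of order $\la^{-1}$. In \cite{FLS} this yields
the rate of convergence, after uniform bounds have been obtained from the
energy. We use it in the same way to show that $v$ gives an approximate
solution. We also use it to replace the energy.

The obstacle is the resonance $\pm q(\xi)=\la\om(\xi)$, through which $v$ may
amplify a Schr\"odinger wave and a sound wave together at a rate of order
$\la|v|$. By Euler's identity for homogeneous functions, the group velocities of
two resonant waves are never opposite. Hence they cross the region occupied by
$v$ in a common direction and do not return, and the total amplification is
bounded if $|v|$ is integrable along lines. To prove this we combine the wave
packet transform \cite{CF} with exponential weights of the type used by Mizohata
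\cite{Mi} and Doi \cite{Do}. The nonlinear terms are handled by local smoothing,
as in \cite{KPV1,PS}. Theorem \ref{T3} comes from long thin data, along which
the amplification is unbounded. Related resonant instabilities appear in
\cite{CM,LT}.

Section 2 collects smoothing estimates and the local theory. Section 3 derives
Theorems \ref{T1} and \ref{T2} from two lemmas, which are proved in Section 4.
Section 5 contains the proof of Theorem \ref{T3}.

We write $\|\cdot\|$ for the $L^2$ norm in all the variables on which a function
depends, and $k=[d/2]+1\le d$. Constants implied by $\lesssim$ are independent of
$\la$.

\section{\bf Preliminaries}

Time ranges over $[0,T]$, and constants may depend on an upper bound for $T$. Put
$[f]^2=\sum_Q\sup_{[0,T]\times Q}|f|^2$, where $Q$ runs over the unit lattice
cubes. The Sobolev inequality on each cube gives
\begin{equation}\label{max}
[f]\lesssim\|f(0)\|_{H^k}+\|\pt_tf\|_{L^1H^k}.
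\end{equation}
In $L^p_{x_j}L^2$ the inner norm is taken in $t$ and the other space variables.
Define
\begin{align*}
\|w\|_X&=\|w\|_{L^\infty H^{1/2}}+\sum_j\|\pt_jw\|_{L^\infty_{x_j}L^2},\\
\|F\|_Y&=\inf_{F=F_1+F_2}\Big(\|F_1\|_{L^1H^{1/2}}+\|F_2\|
+\sum_j\|F_2\|_{L^1_{x_j}L^2}\Big),\\
\|w\|_{Z^s}&=\sum_{|\al|\le s}\|\pt^\al w\|_X+\|\pt_tw\|_{L^1H^{s-2}},\qquad
\|F\|_{Y^s}=\sum_{|\al|\le s}\|\pt^\al F\|_Y.
\end{align*}

\begin{lem}\label{KPV}
If $i\pt_tw-q(D)w=F$, then $\|w\|_X\lesssim\|w(0)\|_{H^{1/2}}+\|F\|_Y$, and $w$
is continuous in $H^{1/2}$.
\end{lem}

\begin{proof}
On $\R$ we have the estimates of Kenig--Ponce--Vega \cite[Section 2]{KPV1},
\[
\||D|^{1/2}e^{it\pt_x^2}f\|_{L^\infty_xL^2_t}\lesssim\|f\|,\qquad
\Big\|\pt_x\int_0^te^{i(t-t')\pt_x^2}F\,dt'\Big\|_{L^\infty_xL^2_t}
\lesssim\|F\|_{L^1_xL^2_t},
\]
and the dual of the first. Apply them in $x_j$ after a Fourier transform in the
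other variables, which contribute only a unimodular factor.
\end{proof}

\begin{lem}\label{prod}
For $s\ge d+7$,
\[
\|wU\|_{Y^s}\lesssim\|w\|_{Z^s}\|U\|_{L^2H^s},\qquad
\|w_1\overline{w_2}\|_{L^2H^{s+1}}\lesssim\|w_1\|_{Z^s}\|w_2\|_{Z^s}.
\]
\end{lem}

\begin{proof}
H\"older's inequality gives $\|fF\|_Y\lesssim[f]\|F\|$ and
$\|f\nabla w\|\lesssim[f]\|w\|_X$. By \eqref{max},
$[\pt^\al w]\lesssim\|w\|_{Z^s}$ for $|\al|\le(s+1)/2$. With the Leibniz rule
this proves the second estimate, and it bounds the terms
$\pt^{\al_1}w\,\pt^{\al_2}U$ with $|\al_1|\le s/2$. In the remaining terms
$\pt^{\al_2}U\in L^2W^{1,\infty}$, and we use the norm $L^1H^{1/2}$.
\end{proof}

\begin{prop}\label{loc}
Let $s\ge d+8$ and fix $\la$. For data in $H^{s+1/2}\times H^s$, \eqref{EN} has a
solution on an interval depending only on $\la$ and the norm of the data, with
$\|E\|_{Z^s}\lesssim\|E_0\|_{H^{s+1/2}}$. Solutions are unique in
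$C([0,T];H^{s+1/2}\times H^s)$.
\end{prop}

\begin{proof}
By Lemmas \ref{KPV} and \ref{prod}, the nonlinear terms in the integral equations
are bounded in $Z^s\times L^\infty H^s$ by
$T^{1/2}\|E\|_{Z^s}\|N\|_{L^\infty H^s}+T\|E\|_{Z^s}^3$ and
$\la T^{1/2}\|E\|_{Z^s}^2$. The same holds for differences, so the contraction
principle applies. Any solution in the stated class has $E\in Z^{s-1}$ by Lemma
\ref{KPV}, and the estimates at level $s-1$ give uniqueness.
\end{proof}

For a function $\mu(x)>0$ and a unit vector $e$, put
$\mu_e(y)=\sup_{x\cdot e=y}\mu(x)$. We call $\mu$ \emph{admissible} if
\begin{equation}\label{adm}
\mu(x+y)\le C_\mu\jb y^{d+4}\mu(x),\qquad\sup_e\int_\R\mu_e(y)\,dy\le C_\mu.
\end{equation}
Such a weight is bounded, and
\begin{equation}\label{muX}
\|\mu^{1/2}F\|_Y\lesssim\|F\|,\qquad\|\mu^{1/2}w\|+\|\mu^{1/2}\nabla w\|\lesssim\|w\|_X.
\end{equation}

\begin{lem}\label{wave}
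Let $\mu$ be admissible and $\chi\in C_c^\infty(\R^d)$. On $\R^{1+d}$, uniformly
in $\gamma>0$ and $\Lambda\ge1$,
\begin{gather}
\|\mu^{1/2}e^{-i\la t\om(D)}f\|\lesssim\la^{-1/2}\|f\|,\label{w1}\\
\|\mu^{1/2}\chi(D/\Lambda)\la B(D)(i\pt_t+i\gamma-\la\om(D))^{-1}F\|
\lesssim\Lambda\|\mu^{-1/2}F\|.\label{w2}
\end{gather}
\end{lem}

\begin{proof}
Rescaling $t$, we may take $\la=1$. Since $|\nabla\om|\ge|1-|\beta||>0$, finitely
many convex cones, on each of which $e\cdot\nabla\om\ge c>0$ for some $e$, cover
$\R^d\setminus0$. Write $\xi=(\xi_e,\xi')$. On such a cone the change of
variables $\xi_e\mapsto\om(\xi)$ and Plancherel's theorem bound
$e^{-it\om(D)}f$ in $L^\infty_{x\cdot e}L^2$. This gives \eqref{w1}.

For \eqref{w2}, let $p$ be smooth and supported in a small ball in $|\xi|\sim1$,
on the double of which $e\cdot\nabla\om\ge c$. We claim that
$\int e^{iy\xi_e}p(\xi)(\tau+i\gamma-\om(\xi))^{-1}d\xi_e$ is uniformly bounded.
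By the Poisson formula in $\tau$ it suffices to take $\gamma=+0$. If
$\om(\xi_e^*,\xi')=\tau$ at a point of the double ball, the symbol is a smooth
compactly supported function times $(\xi_e^*-\xi_e+i0)^{-1}$, and the latter has
a bounded Fourier transform. Otherwise the symbol is bounded. This proves the
claim. By scaling, each piece of the operator in \eqref{w2} at frequency $2^j$
maps $L^1_{x\cdot e}L^2$ to $L^\infty_{x\cdot e}L^2$ with norm $O(2^j)$. Use
\eqref{adm} and sum over $2^j\lesssim\Lambda$.
\end{proof}

\begin{prop}\label{DSp}
Under the assumptions of Theorem \ref{T1}, $v$ satisfies \eqref{A} for $T<T^*$.
If $v$ satisfies \eqref{A} with $1/2<\sigma\le3$, there is an admissible $\mu$
with
\begin{equation}\label{vmu}
|\pt_tv|+\sum_{|\al|\le s+1}|\pt^\al v|\le\mu.
\end{equation}
\end{prop}

\begin{proof}
For $|\beta|<1$ the multiplier $B/\om$ is bounded, so \eqref{DS} is locally
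well-posed in the algebra $H^m$ and its potential lies in $CH^m$. The commutator
$[q(D),\jb x^\sigma]$ has order one, with coefficients $O(\jb x^{\sigma-1})$. The
energy estimate, with truncated weights, gives first
$v\in L^\infty H^{m-1,\min(\sigma,1)}$ and then $v\in L^\infty H^{m-2,\sigma}$.
The equation then gives \eqref{A}.

Let $c_Q$ be the supremum over $[0,T]\times Q$ of $\jb x^\sigma$ times the left
side of \eqref{vmu}. By \eqref{max}, $(c_Q)\in\ell^2$. Put
$c(x)=\sum_Qc_Q\jb{x-x_Q}^{-d-1}$, where $x_Q$ is the center of $Q$, and
$\mu=C\jb x^{-\sigma}c+\jb x^{-2}$. By Young's inequality
$\sum_Q\sup_Qc^2<\infty$, so $\sup_{x\cdot e=y}c(x)$ is bounded in $L^2_y$
uniformly in $e$. Since $\sigma>1/2$, the Cauchy--Schwarz inequality gives the
second part of \eqref{adm}. The first part is clear.
\end{proof}

\section{\bf Proofs of Theorems \ref{T1} and \ref{T2}}

Given a function $v$, let $N^a$ solve the second equation of \eqref{EN} with $v$
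in place of $E$ and $N^a(0)=N_0$. Put $U^a=\frac\kappa2h(D)N^a$.

\begin{lem}\label{L1}
{\rm(i)} For every integer $l\ge0$,
\[
\|U^a\|_{L^\infty W^{l,\infty}}\lesssim\|N_0\|_{H^{l+k}}
+\sum_{|\al|\le l+d+1}[\pt^\al v]^2.
\]
If $|\beta|>1$, the operator applied to $|v|^2$ in \eqref{out} maps
$W^{l+d+1,1}$ boundedly to $W^{l,\infty}$.

\noindent{\rm(ii)} Let the data and $\sigma$ be as in Theorem \ref{T1} or
\ref{T2}, and let $v$ satisfy \eqref{A} for $j=0,1$. If $|\beta|<1$, assume also
that $v$ solves \eqref{DS}. Then
\[
\sum_{|\al|\le s+1}\|\jb x^{-\sigma}\pt^\al(U^a-U_\infty)\|_{L^1L^2}
\lesssim\delta_\sigma(\la),
\]
and for $|\beta|<1$,
\begin{equation}\label{Na}
\|N^a-N_\infty-e^{-i\la t\om(D)}(N_0-N_\infty(0))\|_{L^\infty H^{s+1}}
\lesssim\la^{-1}.
\end{equation}
\end{lem}

The second lemma concerns the linearized system
\begin{equation}\label{lin}
\left\{\begin{aligned}
&i\pt_tw-q(D)w=v(V+\overline V)+F,\\
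&i\pt_tV-\la\om(D)V=\la B(D)\big(2\re(\overline vw)+G\big),
\end{aligned}\right.
\end{equation}
with real $G$. We use the norm
\[
\|(w,V)\|_\cX=\|w\|_X+\|\mu^{1/2}V\|+\la^{-1/2}\|V\|_{L^\infty L^2}.
\]

\begin{lem}\label{L2}
Assume \eqref{H}. Let $\mu$ be admissible and $|v|+|\nabla_{t,x}v|\le\mu$. There
is $\la_0$ such that for $\la\ge\la_0$ and real $G=G_1+G_2$, the system
\eqref{lin} has a unique solution in $\cX$, and
\begin{multline}\label{linest}
\|(w,V)\|_\cX\lesssim\|w(0)\|_{H^{1/2}}+\la^{-1/2}\|V(0)\|+\|F\|_Y\\
+\la^{1/2}\|\nabla G_1\|_{L^1L^2}+\|\mu^{-1/2}(G_2,\nabla G_2)\|.
\end{multline}
The constants depend on $v$ and $\mu$ only through $C_\mu$.
\end{lem}

We postpone the proofs of both lemmas to Section 4.

\begin{proof}[Proof of Theorem \ref{T1} and Theorem \ref{T2} (ii)]
Take $\mu$ from Proposition \ref{DSp}, and set
\[
\|(w,V)\|_s=\sum_{|\al|\le s}\|(\pt^\al w,\pt^\al V)\|_\cX+\|\pt_tw\|_{L^1H^{s-2}}.
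\]
Apply $\pt^\al$ to \eqref{lin}. The terms in which a derivative falls on $v$ are
placed in $F$ and $G_2$. By \eqref{vmu} and \eqref{muX}, their contribution to
\eqref{linest} is bounded by the $\cX$ norms of derivatives of order less than
$|\al|$. We use induction on $|\al|$, and the equation for $\pt_tw$. For zero
data this gives
\begin{equation}\label{lins}
\|(w,V)\|_s\lesssim\|F\|_{Y^s}+\la^{1/2}\|G\|_{L^1H^{s+1}}
\end{equation}
on every interval $[0,t]\subset[0,T]$.

Now write $E=v+w$ and $U=U^a+V$. Then $(w,V)$ has zero data and must solve
\eqref{lin} with $G=|w|^2$ and $F={\mathcal L}w+F^a+F^{nl}$, where
\begin{gather*}
{\mathcal L}w=(2\re U^a+2a|v|^2)w+av^2\overline w,\qquad
F^a=2\re(U^a-U_\infty)\,v,\\
F^{nl}=w(V+\overline V)+a(2|w|^2v+w^2\overline v+|w|^2w).
\end{gather*}
By Lemma \ref{L1} (i), \eqref{max} and \eqref{A}, ${\mathcal L}$ is bounded on
$H^{s+1/2}$ uniformly in $t$ and $\la$. We may therefore move ${\mathcal L}w$ to
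the left side of \eqref{lin}. The $j$-th term of the resulting Neumann series has
norm at most $(CT)^j/j!$, so solvability and \eqref{lins} persist.

By Lemma \ref{L1} (ii), $\|F^a\|_{L^1H^{s+1}}\lesssim\delta_\sigma(\la)$. By
Lemma \ref{prod}, for $\|(w,V)\|_s\le1$,
\[
\|F^{nl}\|_{Y^s}+\la^{1/2}\|G\|_{L^1H^{s+1}}\lesssim\la^{1/2}\|(w,V)\|_s^2,
\]
with the corresponding estimate for differences. Since $\sigma>1/2$, we have
$\la^{1/2}\delta_\sigma(\la)\to0$. For large $\la$ the contraction principle thus
gives a solution with $\|(w,V)\|_s\lesssim\delta_\sigma(\la)$. Define $N$ by the
second equation of \eqref{EN}. Its source lies in $L^2H^s$, so $N\in CH^s$, and
$\frac\kappa2h(D)N=U^a+V$. This proves existence and \eqref{c1}. Uniqueness is
contained in Proposition \ref{loc}.

Finally let $|\beta|<1$. If $i\pt_t\tilde N-\la\om(D)\tilde N=\la|D|h(D)\varrho$,
then
\begin{equation}\label{ibp}
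(\tilde N+J\varrho)(t)=e^{-i\la t\om(D)}(\tilde N+J\varrho)(0)
+\int_0^te^{-i\la(t-t')\om(D)}J\pt_t\varrho(t')\,dt'.
\end{equation}
Take $\tilde N=N-N^a$ and $\varrho=|E|^2-|v|^2$. We obtain
$\|N-N^a\|_{L^\infty H^{s-2}}\lesssim\|w\|_{Z^s}$. Together with \eqref{Na} this
proves \eqref{c2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (i)]
We bound the solutions of \eqref{EN} uniformly and pass to the limit. Put
$s_1=m-1$ and $l=s_1-2d-6$, where $m$ is so large that
$l\ge\max(s_1/2+d+4,\,s+3d+4)$. For the solution of Proposition \ref{loc} at
level $s_1$, with norms on $[0,t]$ and $\mu=\jb x^{-2}$, set
\begin{gather*}
K(t)=\sum_{j=1}^3\|E\|_{L^\infty H^{l+3-j,j}}+\|U\|_{L^\infty W^{l+2,\infty}},\\
A(t)=K(t)+\sum_{|\al|\le s_1}\|(\pt^\al E,\pt^\al U)\|_\cX .
\end{gather*}
For fixed $\la$, the weighted energy estimate shows that $K$ is finite and
continuous. Below, constants depend only on the data.

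Suppose that $t(1+A(t))^6\le1$. The equation gives
$\|\pt_tE\|_{L^1H^{s_1-2}}\lesssim t^{1/2}(1+A)^3\le1$. Hence
$\|E\|_{L^\infty H^{s_1-2}}\lesssim1$, and $[\pt^\al E]\lesssim1$ for
$|\al|\le s_1-2-k$. Lemma \ref{L1} (i) with $v=E$ gives
$\|U\|_{L^\infty W^{l+2,\infty}}\lesssim1$. The weighted energy estimate then
gives $K(t)\lesssim1$. In particular $|\pt_tE|+|\pt^\al E|\lesssim\jb x^{-2}$ for
$|\al|\le s_1/2+2$.

The pair $(\pt^\al E,\pt^\al U)$ solves \eqref{lin} with $v=E$ and
\[
F=a\pt^\al(|E|^2E)+2\sum_{0\ne\al_1\le\al}\binom\al{\al_1}
\pt^{\al_1}E\,\pt^{\al-\al_1}\re U,\qquad
G=\pt^\al|E|^2-2\re(\overline E\pt^\al E).
\]
Apply Lemma \ref{L2} with $G_2=G$ and a constant multiple of $\jb x^{-2}$ as the
weight. The contributions of $G$ and of the terms with $|\al_1|\le s_1/2$ are
bounded by the $\cX$ norms of lower order derivatives, or by a constant when
$\al=0$. The other terms are bounded in $L^1H^{1/2}$ by
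$C\int_0^t\|E\|_{H^{s_1+1/2}}dt'$. Induction on $|\al|$ and Gronwall's lemma give
$A(t)\le C_1$ for $\la\ge\la_0$.

The function $A$ is left continuous. By Proposition \ref{loc}, $A(0+)\lesssim1$
and $A(t+)\le C_2A(t)$ with $C_2$ independent of $\la$. A continuity argument
shows that the solution exists and satisfies $A\le C_1$ on an interval $[0,T]$
independent of $\la\ge\la_0$.

Thus $E$ is bounded in $L^\infty H^{l,3}$ and $\pt_tE$ in $L^\infty H^{l-2,3}$.
Along a subsequence, $E\to v$ in $CH^{l-1}$. Lemma \ref{L1}, applied with $E$ in
place of $v$, shows that $U\to U_\infty$ in $L^1L^2_{loc}$, where $U_\infty$ is
given by \eqref{out}. So $v$ solves \eqref{DS}. Differentiating \eqref{DS} in $t$
and using Lemma \ref{L1} (i), we get $\pt_t^2v\in L^\infty H^{l-d-4,3}$. Hence
\eqref{A} holds.
\end{proof}

\section{\bf Estimates for the acoustic part and the linearized system}

We begin with the non-stationary phase estimate.

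\begin{lem}\label{decay}
Let $p$ be smooth on $\R^d\setminus0$ and homogeneous of degree $\nu\in\{0,1\}$.
For $0<\sigma\le d+\nu$ and $r\ge0$,
\[
\|\jb x^{-\sigma}p(D)e^{-ir\om(D)}f\|\lesssim\jb r^{-\sigma}\|f\|_{H^{\nu,\sigma}}.
\]
\end{lem}

\begin{proof}
We may assume $r\ge1$. Let $c=|1-|\beta||$. For $|x|\le cr/2$ we have
$|\nabla_\xi(x\cdot\xi-r\om)|\ge cr/2$. Integration by parts bounds the piece of
the kernel at frequency $2^j$ by $2^{j(d+\nu)}(1+2^jr)^{-d-2}$. So the kernel is
$O(r^{-d-\nu})$ in this region. Split the input and the output smoothly at
$|x|\sim cr/4$. If either is in the outer part, its weight supplies
$r^{-\sigma}$. The remaining operator has norm
$\lesssim r^{-d-\nu}\int_{|x|\lesssim r}\jb x^{-2\sigma}dx\lesssim r^{-\sigma}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L1}]
Duhamel's formula reads
\begin{equation}\label{Ua}
U^a(t)=e^{-i\la t\om(D)}U_0-i\int_0^{\la t}e^{-ir\om(D)}B(D)|v|^2(t-r/\la)\,dr.
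\end{equation}

(i) Let $K_j(r,x)$ be the kernel of the piece of $e^{-ir\om(D)}B(D)$ at frequency
$2^j$. The usual stationary phase bound for the half wave group gives
\[
|K_0(r,x)|\lesssim\jb r^{-1/2}\jb{|x-r\beta|-r}^{-2}.
\]
Since $|\beta|\ne1$, we have $||x-r\beta|-r|\gtrsim r$ unless $r\sim|x|$. For
$r\sim|x|\ge1$ we have $||x-r\beta|-r|\gtrsim|P(r)|/|x|$, where
$P(r)=|x-r\beta|^2-r^2$. This polynomial has leading coefficient
$|\beta|^2-1\ne0$, so the set $\{|P|\le y|x|\}$ has measure
$O((y|x|)^{1/2})$. Hence $\sup_x\int_0^\infty|K_0|\,dr\lesssim1$, and by scaling
$\sup_x\int_0^\infty|K_j|\,dr\lesssim2^{jd}$. For $j>0$ we gain $2^{-j(d+1)}$ by
placing $d+1$ derivatives on $|v|^2$. Summing over $j$, and using
$\|\sup_t|fg|\|_{L^1}\le[f][g]$, we obtain both assertions.

(ii) Note that $N_0=n_0-i|D|^{-1}\nabla\cdot\nabla\phi_0$. So $U_0$ is a sum of
multipliers of degree zero applied to functions in $H^{m,\sigma}$.

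Let $|\beta|<1$. By \eqref{DS}, $\pt_t|v|^2=-\sum_j2q_j\pt_j\im(\overline v\pt_jv)$.
Apply \eqref{ibp} to $N^a$ and integrate by parts once more in $t'$. Since
$\xi/\om(\xi)$ is bounded, this gives \eqref{Na}. Consequently
\[
U^a-U_\infty=e^{-i\la t\om(D)}(U_0-U_\infty(0))+O(\la^{-1})\quad\text{in }H^{s+1}.
\]
By Lemma \ref{decay}, the weighted norm of the first term is
$O(\jb{\la t}^{-\sigma})$, whose integral over $[0,T]$ is $O(\delta_\sigma(\la))$.

Let $|\beta|>1$, and subtract \eqref{out} from \eqref{Ua}. The function
$t\mapsto|v|^2$ is Lipschitz with values in $H^{s+2,3}$. By Lemma \ref{decay} the
weighted norm at time $t$ is at most a constant times
\[
\jb{\la t}^{-2}+\int_0^{\la t}\jb r^{-3}\frac r\la\,dr+\int_{\la t}^\infty\jb r^{-3}dr
\lesssim\jb{\la t}^{-2}+\la^{-1}.
\]
Integration in $t$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
\emph{Step 1: reductions.} On an interval of length $t_0$, the coupling terms
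contribute $Ct_0^{1/2}\|V\|_{L^\infty L^2}$ to $\|w\|_X$, and
$C\la t_0^{1/2}\|w\|_X$ to $\|V\|_{L^\infty L^2}$. So for fixed $\la$ the system
is uniquely solvable by iteration. The same argument propagates higher
regularity.

Let $(w^0,V^0)$ be the solution with $v=0$ and $G_2=0$. It satisfies
\eqref{linest} by Lemma \ref{KPV} and \eqref{w1}. Subtracting it replaces $F$ by
$v(V^0+\overline{V^0})$ and $G$ by $G_2+2\re(\overline vw^0)$. We may thus assume
that the data vanish, and it suffices to prove $S\lesssim\cD$, where
\[
S=\|\mu^{1/2}\nabla w\|+\|\mu^{1/2}V\|,\qquad
\cD=\|\mu^{-1/2}F\|+\|\mu^{-1/2}(G,\nabla G)\|.
\]
Indeed, the rest of the $\cX$ norm is then bounded by Lemma \ref{KPV},
\eqref{muX} and the dual of \eqref{w1}.

Extend $v$ to $t\in\R$ so that $|v|+|\nabla_{t,x}v|\lesssim\mu$ and $v=0$ for
$t\ge T+1$. Extend $F,G$ by zero, continue the solution to $t=+\infty$, and set it
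equal to zero for $t<0$. Multiply $w,V,F,G$ by $e^{-\gamma t}$, keeping their
names. All norms are now taken on $\R^{1+d}$, and $S<\infty$. We shall choose three
large constants in the order $M$, $L$, $\gamma$, and assume $\la\ge L^3$.

Write $f_+=f$ and $f_-=\overline f$ for functions. Put $q_\pm=\pm q$,
$\om_\pm(\xi)=\pm\om(\pm\xi)$ and $B_\pm(\xi)=\pm B(\pm\xi)$. Then
\begin{equation}\label{pm}
\begin{aligned}
(i\pt_t+i\gamma-q_\pm(D))w_\pm&=H_\pm:=\pm v_\pm(V_++V_-)\pm F_\pm,\\
(i\pt_t+i\gamma-\la\om_\pm(D))V_\pm&=\la B_\pm(D)\varrho,\qquad
\varrho:=v_-w_++v_+w_-+G.
\end{aligned}
\end{equation}
The first equation gives
\begin{equation}\label{gam}
\|w\|\le\gamma^{-1}\|H_+\|\lesssim\gamma^{-1}(S+\cD).
\end{equation}
Hence $\|\mu^{-1/2}H_\pm\|+\|\mu^{-1/2}\nabla\varrho\|\lesssim S+\cD$.

\emph{Step 2: localization in frequency.} Fix a Schwartz function $\zeta$ on
$\R^{1+d}$ with $\|\zeta\|=1$ and Fourier support in the unit ball. Let
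$\zeta_L(y)=L^{(d+1)/2}\zeta(Ly)$. For $z=(\tau_0,\xi_0)$ define
\[
f_z(t,x)=\int\zeta_L(t',x')e^{i(\xi_0\cdot x'-\tau_0t')}f(t-t',x-x')\,dt'dx'.
\]
The spectrum of $f_z$ lies within distance $L$ of $z$. Normalize $dz$ by
$(2\pi)^{-d-1}$. Plancherel's theorem in $z$ gives
$\int|f_z|^2dz=|\zeta_L|^2*|f|^2$. By \eqref{adm},
$|v(\cdot-y)-v|\lesssim|y|\jb y^{d+4}\mu$. Therefore, uniformly in $L\ge1$,
\begin{equation}\label{pl}
\int\|\mu^{\pm1/2}f_z\|^2dz\sim\|\mu^{\pm1/2}f\|^2,\qquad
\int\|\mu^{-1/2}((vf)_z-vf_z)\|^2dz\lesssim L^{-2}\|\mu^{1/2}f\|^2.
\end{equation}
Using \eqref{gam} for the terms $w_\pm\nabla v_\mp$, we obtain
\begin{equation}\label{err}
\begin{gathered}
(H_\pm)_z=\pm v_\pm(V_++V_-)_z+r_z^\pm,\qquad
(\nabla\varrho)_z=\sum_\pm v_\mp(\nabla w_\pm)_z+r_z^0,\\
\int\|\mu^{-1/2}(r_z^+,r_z^-,r_z^0)\|^2dz\lesssim(L^{-1}+\gamma^{-1})^2S^2+\cD^2.
\end{gathered}
\end{equation}

For a unit vector $e$, define
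\[
W(x)=\exp\Big(-M\int_{-\infty}^{x\cdot e}\mu_e(y)\,dy\Big).
\]
Then $e^{-MC_\mu}\le W\le1$ and $W(x-y)\le(1+C_M|y|)W(x)$. Suppose that a symbol
$p(\tau,\xi)$ satisfies $|\pt^\al p|\lesssim_\al\Theta L^{-|\al|}$ within distance
$2L$ of $z$. On $f_z$ it acts by convolution with a kernel that decays rapidly
at scale $1/L$. Hence, if $L$ is large in terms of $M$,
\begin{equation}\label{mult}
\|\pi\,p(D_{t,x})f_z\|\lesssim\Theta\|\pi f_z\|
\quad\text{for }\pi=\mu^{\pm1/2}\text{ or }W\mu^{\pm1/2},
\end{equation}
with a constant independent of $M$.

\emph{Step 3: a one-sided estimate.} Let $R=|\xi_0|\ge L^3$, and let $p$ be
$q_\pm$ or $\la\om_\pm$. Put $u=\nabla p(\xi_0)$, and suppose that
$e\cdot u\ge c_0|u|$ for a fixed $c_0>0$. We claim that for $g=f_z$ and $L$ large
in terms of $M$,
\begin{equation}\label{one}
M|u|\,\|W\mu^{1/2}g\|\lesssim\|W\mu^{-1/2}(i\pt_t+i\gamma-p(D))g\|,
\end{equation}
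with a constant independent of $M,L,\gamma$.

On the spectrum of $g$, write $p(\xi)=p(\xi_0)+u\cdot(\xi-\xi_0)+\tilde p(\xi)$,
where $\tilde p$ is real and supported in $|\xi-\xi_0|\le2L$. By homogeneity,
$|\pt^\al\tilde p|\lesssim L^{2-|\al|}|u|/R$. So the kernel $\tilde K$ of
$\tilde p(D)$ satisfies $\int|y|\jb y^{d+4}|\tilde K(y)|\,dy\lesssim L|u|/R$.
Writing $\mu_e$ for $\mu_e(x\cdot e)$, integration by parts gives
\[
\im\big(W^2(i\pt_t+i\gamma-p(D))g,g\big)
=\gamma\|Wg\|^2+M(e\cdot u)\|W\mu_e^{1/2}g\|^2-\im\big(W^2\tilde p(D)g,g\big).
\]
The last term has modulus $\frac12|([W^2,\tilde p(D)]g,g)|$. By \eqref{adm},
\[
|W^2(x)-W^2(x-y)|\le C_M|y|\jb y^{d+4}(W\mu_e^{1/2})(x)\,(W\mu_e^{1/2})(x-y).
\]
So that term is at most $C_ML^{-2}|u|\|W\mu_e^{1/2}g\|^2$ and can be absorbed. The
Cauchy--Schwarz inequality and $\mu\le\mu_e$ now give \eqref{one}.

\emph{Step 4: high frequencies.} Let $R=|\xi_0|\ge L^3$ and $\theta=\xi_0/R$. We
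say that $w_\pm$ is \emph{active} at $z$ if $|\tau_0-q_\pm(\xi_0)|<L^2R$, and that
$V_\pm$ is active if $|\tau_0-\la\om_\pm(\xi_0)|<L^2\la$. Note that $B_\pm(D)$ is
a multiplier of degree zero composed with $\nabla$. For an inactive component we
divide by the symbol in \eqref{pm}. By \eqref{mult} we get, respectively,
\begin{equation}\label{ina}
\|\mu^{1/2}(\nabla w_\pm)_z\|\lesssim L^{-2}\|\mu^{-1/2}(H_\pm)_z\|,\qquad
\|\mu^{1/2}(V_\pm)_z\|\lesssim L^{-2}\|\mu^{-1/2}(\nabla\varrho)_z\|.
\end{equation}
Since $|\nabla q(\xi_0)|\sim R$ and $|\nabla\om_\pm|\sim1$, the estimates
\eqref{one}, \eqref{mult} and \eqref{err} give
\begin{align}
\|W\mu^{1/2}(\nabla w_\pm)_z\|&\lesssim M^{-1}\Big(\sum_{\iota=\pm}
\|W\mu^{1/2}(V_\iota)_z\|+\|\mu^{-1/2}r_z^\pm\|\Big),\label{a1}\\
\|W\mu^{1/2}(V_\pm)_z\|&\lesssim M^{-1}\Big(\sum_{\iota=\pm}
\|W\mu^{1/2}(\nabla w_\iota)_z\|+\|\mu^{-1/2}r_z^0\|\Big).\label{a2}
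\end{align}
Here \eqref{a1} holds if $e\cdot\nabla q_\pm(\theta)\ge c_0|\nabla q_\pm(\theta)|$,
and \eqref{a2} holds if $e\cdot\nabla\om_\pm(\theta)\ge c_0|\nabla\om_\pm(\theta)|$.

We claim that, for $M$ large enough,
\begin{equation}\label{act}
\text{active terms}\ \le C_M\big(\text{inactive terms}
+\|\mu^{-1/2}(r_z^+,r_z^-,r_z^0)\|\big),
\end{equation}
where the terms in question are $\|\mu^{1/2}(\nabla w_\pm)_z\|$ and
$\|\mu^{1/2}(V_\pm)_z\|$. If no $V_\pm$ is active, or no $w_\pm$ is active, this
follows from \eqref{a1} or \eqref{a2}, with a separate $e$ for each active
component.

Suppose then that $w_\iota$ and $V_{\iota'}$ are both active. The component
$V_{-\iota'}$ is inactive, because $\om_+(\xi_0)-\om_-(\xi_0)=2R$. If $w_{-\iota}$
were active, we would have $|q(\xi_0)|,|\tau_0|<L^2R$. This gives
$|q(\theta)|<1/L$ and $|\om_{\iota'}(\theta)|<2/L$, which contradicts \eqref{H}
for large $L$. So exactly two components are active. Moreover,
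\[
|R^2q_\iota(\theta)-\la R\,\om_{\iota'}(\theta)|<L^2(R+\la).
\]
If $q_\iota(\theta)$ and $\om_{\iota'}(\theta)$ have opposite signs, it follows
that one of them has modulus less than $1/L$. In all cases, therefore,
$q_\iota(\theta)\om_{\iota'}(\theta)\ge-C/L$.

On the other hand, suppose that $\nabla q_\iota=-c\nabla\om_{\iota'}$ with $c>0$ at
some point of the unit sphere. Euler's identity gives $2q_\iota=-c\,\om_{\iota'}$
at that point, so $q_\iota\om_{\iota'}<0$ there by \eqref{H}. By compactness,
there is $c_1>0$ such that the angle between the two gradients is at most
$\pi-c_1$ wherever $q_\iota\om_{\iota'}\ge-c_1$. For large $L$ this applies at
$\theta$. Let $e$ bisect the two gradients. Then \eqref{a1} for $w_\iota$ and
\eqref{a2} for $V_{\iota'}$ hold with the \emph{same} weight $W$, and with $c_0$
depending only on $c_1$. Add them, and fix $M$ so large that the active terms on
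the right are absorbed. Since $e^{-MC_\mu}\le W\le1$, this proves \eqref{act}.

By \eqref{act}, \eqref{ina}, \eqref{err} and \eqref{pl},
\begin{equation}\label{hi}
\int_{|\xi_0|\ge L^3}\|\mu^{1/2}(\nabla w,V)_z\|^2dz
\le C_M\big((L^{-1}+\gamma^{-1})^2S^2+\cD^2\big).
\end{equation}

\emph{Step 5: low frequencies.} For $|\xi_0|<L^3$ we may insert a smooth cutoff to
$|\xi|\lesssim L^3$. By \eqref{pl}, \eqref{w2} and \eqref{gam},
\[
\int_{|\xi_0|<L^3}\|\mu^{1/2}(\nabla w,V)_z\|^2dz
\lesssim L^6\big(\|w\|^2+\|\mu^{-1/2}\varrho\|^2\big)
\lesssim L^6(\gamma^{-2}S^2+\cD^2).
\]
Adding \eqref{hi}, we find $S\le C_M(L^{-1}+L^3\gamma^{-1})S+C_ML^3\cD$. We choose
$L$, and then $\gamma$, so large that the first term is absorbed. On $[0,T]$ the
factor $e^{-\gamma t}$ costs only a constant. This proves the lemma with
$\la_0=L^3$.
\end{proof}

\section{\bf Proof of Theorem \ref{T3}}

\emph{Step 1: the data.} Choose $\theta=\pm e_1$ with $b\cdot\theta\ge0$, and put
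$h_\pm=h(\pm\theta)$. Then $h_+\ge\max(1,|h_-|)$. Let
$\iota=\operatorname{sgn}q_1=-\operatorname{sgn}\kappa$, and define
\[
R=\frac{\la\om(\theta)}{|q_1|},\quad\xi_0=R\theta,\quad
\tau_0=\iota q(\xi_0)=\la\om(\xi_0),\quad
\Lambda=\Big(\frac{|\kappa|\la R}2\Big)^{1/2},\quad\nu=\frac\Lambda{\la R}.
\]
Thus $R\sim\Lambda\sim\nu^{-1}\sim\la$. Fix $0<\eta\le1/12$ with
$(\frac14+\eta)(\frac12+\sigma)<\frac14$, which is possible since $\sigma<1/2$.
Set
\[
A=\la^{-1/4},\quad\ell=\la^{1/4+\eta},\quad\Gamma=\Lambda Ah_+\sim\la^{3/4},\quad
\delta_0=\la^{-s-j-2},\quad t_\la=\frac{(j+4)\log\la}\Gamma.
\]
Take real $g_0,f_0\in C_c^\infty$ with $0\le g_0\le1$, $\|f_0\|=1$, and $g_0=1$ on
the support of $f_0$. Put $g=g_0(x_1/\ell,x')$ and
$f=\ell^{-1/2}f_0(x_1/\ell,x')$. With $E_+=E$ and $E_-=\overline E$, prescribe
\[
E_\iota(0)=Ag+\delta_0e^{i\xi_0\cdot x}f,\qquad
N(0)=-i\nu^{-1}\delta_0e^{i\xi_0\cdot x}f.
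\]
Their $H^{s+j,\sigma}$ norms are
$O(A\ell^{1/2+\sigma}+\la^{-1}\ell^\sigma)=o(1)$. The same holds for $n_0$ and
$\nabla\phi_0$, since the Riesz transforms are bounded on $H^{s+j,\sigma}$ for
$\sigma<1/2$.

Suppose that a solution satisfies $\|E\|_{H^s}\le K$ on $[0,t_\la]$. From now on
constants may depend on $K$. By \eqref{EN}, the $H^{s-1}$ norms of $N$ and of the
potential $P=a|E|^2+2\re U$ are $O(1+\la t_\la)=O(\la^{1/3})$. So is
$\|\pt_tE\|_{H^{s-2}}$. Let $u^\flat$ be the part of $u$ with frequencies
$|\xi|\le\la^{1/4}$, and put $|u|_1=\|\hat u\|_{L^1}$. It follows that
\begin{equation}\label{flat}
|E_\pm^\flat-Ag|_1\lesssim\la^{-1/12}A,\qquad|E_\pm^\flat|_1\lesssim A,\qquad
|P^\flat|_1\lesssim\la^{1/3}.
\end{equation}

\emph{Step 2: the equation near $\xi_0$.} Let $\Psi$ be the Fourier multiplier
$\exp(-\la^{-1/2}|\xi-\xi_0|)$. If $\|u_1\|_{H^{s-1}}$ and $\|u_2\|_{H^{s-1}}$ are
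$O(\la^{1/3})$, then
\begin{multline}\label{para}
\|\Psi(u_1u_2)-u_1^\flat\Psi u_2-u_2^\flat\Psi u_1\|\\
\lesssim\la^{-1/4}\big(|u_1^\flat|_1\|\Psi u_2\|+|u_2^\flat|_1\|\Psi u_1\|\big)
+\la^{-5s/4+d+2}.
\end{multline}
Indeed, a frequency shift of size $\la^{1/4}$ changes the symbol by a factor
$1+O(\la^{-1/4})$, and the symbol is exponentially small for $|\xi|\le R/2$. In
the remaining interactions one factor has frequency at least $R/4$ and the other
at least $\la^{1/4}$. We estimate the first in $L^2$ and the second in
$|\cdot|_1$.

Apply \eqref{para} to $|E|^2$ and $PE_\pm$, and use \eqref{flat}. The symbols
$|\xi|$ and $h(\pm\xi)$ may be frozen at $\xi_0$. This costs $O(\la^{-1/4})$ times
their size on $|\xi-\xi_0|\le\la^{3/4}$, and an exponentially small error
elsewhere. For $Z=\Psi(E_\iota,E_{-\iota},\nu N,\nu\overline N)$ we obtain
\begin{equation}\label{Z}
i\pt_tZ=\Omega(D)Z+\Lambda Ag\,{\mathcal M}Z+{\mathcal E},\qquad
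\|{\mathcal E}\|\lesssim\la^{-1/12}\Gamma\|Z\|+\la^{-5s/4+d+3},
\end{equation}
where
\[
\Omega=\operatorname{diag}(\iota q,-\iota q,\la\om_+,\la\om_-),\qquad
{\mathcal M}=\begin{pmatrix}0&0&-h_+&-h_-\\0&0&h_+&h_-\\
h_+&h_+&0&0\\-h_-&-h_-&0&0\end{pmatrix}.
\]
The last error in \eqref{Z} is at most $\la^{-1}\delta_0$, by the assumption on
$s$. The antisymmetric part of ${\mathcal M}$ consists of two $2\times2$ blocks of
norms $h_+$ and $|h_-|$. Hence
\begin{equation}\label{up}
|\im(\Lambda Ag\,{\mathcal M}u,u)|\le\Gamma\|u\|^2.
\end{equation}

\emph{Step 3: the growing mode.} For $z^0=(1,0,-i,0)$ we have
${\mathcal M}z^0=ih_+z^0+z'$ with $z'=(0,-ih_+,0,-h_-)$. The second and fourth
entries of $\tau_0-\Omega(\xi_0)$ are $2\tau_0$ and $2\la R$, and the others
vanish. So there is $z^1=O(\Gamma\la^{-2})$ with
$(\tau_0-\Omega(\xi_0))z^1=\Lambda Az'$. Put
\[
Z^a=\delta_0e^{(\Gamma-i\tau_0)t}e^{i\xi_0\cdot x}f(x)(z^0+z^1).
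\]
Since $\xi_0$ and $\beta$ are parallel to $e_1$, we have
$|\Omega(\xi_0+\xi)-\Omega(\xi_0)|\lesssim\la|\xi_1|+|\xi|^2$. Using $gf=f$, we see
that $Z^a$ solves \eqref{Z} with an error of norm
\[
\lesssim(\Gamma^2\la^{-2}+\la/\ell+1)\delta_0e^{\Gamma t}
\lesssim\la^{-\eta}\Gamma\delta_0e^{\Gamma t}.
\]
Also $\|Z(0)-Z^a(0)\|\lesssim\la^{-1/2}\delta_0$, because $\hat f$ and $\hat g$
decay rapidly. By \eqref{up},
\[
\frac d{dt}\|Z-Z^a\|\le\Gamma(1+C\la^{-\eta})\|Z-Z^a\|
+C\la^{-\eta}\Gamma\delta_0e^{\Gamma t}.
\]
Gronwall's lemma gives
$\|Z-Z^a\|\lesssim\la^{-\eta}(\log\la)\delta_0e^{\Gamma t}$ on $[0,t_\la]$. Thus
\[
\|\Psi E_\iota(t_\la)\|\ge\tfrac12\delta_0e^{\Gamma t_\la}=\tfrac12\la^{2-s}
\]
for large $\la$. But $\|E\|_{H^s}\le K$ implies
$\|\Psi E_\iota\|\lesssim\la^{-s}$. This contradiction proves (i).

\emph{Step 4: generic data.} For $K\in{\mathbb N}$, let ${\mathcal A}_K$ be the set
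of data in $H^{s+j}\times H^{s+j}$ such that for every $\la\ge K+1$ there is a
solution on $[0,1/K]$ with $\|E\|_{L^\infty H^s}\le K$. This set is translation
invariant. It is also weakly sequentially closed. Indeed, for fixed $\la$ the
bound on $E$ gives bounds for $N$ in $L^\infty H^{s-1}$ and for $\pt_tE$ in
$L^\infty H^{s-2}$, so we can pass to the limit in \eqref{EN} by local
compactness.

Suppose that ${\mathcal A}_K$ contains a ball with center $u_0$. Let $u^\la$ be
the data of Step 1. For large $\la$ we have $u_0+u^\la(\cdot-y)\in{\mathcal A}_K$
for all $y$, and hence $u_0(\cdot+y)+u^\la\in{\mathcal A}_K$. Letting
$|y|\to\infty$, we get $u^\la\in{\mathcal A}_K$ for all large $\la$, contrary to
(i). So each ${\mathcal A}_K$ is closed and nowhere dense, and (ii) follows from
Baire's theorem. \qed

\end{document}
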